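\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Markov's theorem holds at every integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov's theorem identifies the sequences of Markov value at most $3$ with codings of lines in the Euclidean plane. We show that, for every integer $n\geq 3$, a sequence has Markov value at most $n$ exactly when it codes a line in the tiling by equilateral triangles with $2n$ triangles at each vertex. As an application, the Hausdorff dimension $D(t)$ of the set of numbers with Lagrange value at most $t$ satisfies $|D(t)-D(n)|\asymp|t-n|^{D(n)}$ near each integer $n\geq4$. In particular, $D$ has infinite derivative at all integers of Hall's ray.
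\end{abstract}

\maketitle

\section{Introduction}

The basic problem behind the Markov spectrum $M$ and the Lagrange spectrum $L$ is to describe, for a given $t$, the real indefinite binary quadratic forms $f$ such that $|f|\geq\sqrt{\operatorname{disc}f}/t$ on $\mathbb{Z}^2\setminus\{0\}$. Markov \cite{Ma} solved it up to $t=3$, where the answer is governed by straight lines in the plane. We refer to \cite{CF} and \cite{Bo} for this theory.

Above $3$ the picture is much less orderly. Lima, Matheus, Moreira and Vieira \cite{LMMV} found infinitely many levels near $1+3/\sqrt2$ at which a finite string of partial quotients forces its own infinite repetition, and they deduced that $M\setminus L$ is not closed. Such strings are the known obstruction to the transitivity properties that Erazo, Jeffreys and Moreira \cite{EJM} established on thirteen explicit intervals. Further to the right, Erazo, Matheus and Moreira \cite{EMM} found gaps near $4.08$, and Yamada \cite{Ya} found intervals just before Hall's ray $[4.5278\ldots,\infty)$. Families of forms above $3$ that imitate Markov's forms are constructed in \cite{KvS} and \cite{Gy}.

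In this article we give a complete geometric answer to the problem when $t$ is any integer. We use it to determine the order of the singularity of Moreira's dimension function at the integers. These results concern the forms below a given level, and not the location of the gaps of $M$. They do not decide Berstein's conjecture that $[4.1,4.52]\subset L$, nor Moreira's question on the monotonicity of the local dimension of $L$.

The method descends from the geometric proofs of Markov's theorem by Cohn \cite{Co}, Series \cite{Se2} and Haas \cite{Ha}; see also \cite{Sp}. The link between the height of a geodesic and its loops around a cusp is developed in \cite{Ha} and \cite{SS}. The closest earlier work is that of Basmajian, Parlier and Tan \cite{BPT}. They replace a cusp by a cone point of angle $\pi/k$ and match the geodesic arcs between cone points with a class of orthogeodesics, in order to prove identities of McShane type. We apply the same change of geometry to complete geodesics. Related codings of geodesics on triangle orbifolds appear in \cite{DP}.

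\subsection{Continued fractions}

Given a finite string $w=(a_1,\dots,a_l)$ of positive integers (its \emph{digits}), let $w^T$ be the reversed string and $q(w)$ the denominator of $[0;a_1,\dots,a_l]$. Put $\tau(w)=2\log q(w)$, with $\tau=0$ for the empty string. By Euler's rule, $\tau(w^T)=\tau(w)$ and
\begin{equation}\label{e.euler}
\tau(u)+\tau(v)\leq\tau(uv)\leq\tau(u)+\tau(v)+\log4 .
\end{equation}
Two distinct continued fractions with bounded digits differ by an amount comparable to $q(w)^{-2}$, where $w$ is their longest common initial string. The sign of the difference is fixed by the length of $w$ and the next digits. We also need the identity
\begin{equation}\label{e.one}
[0;1,a,b_1,b_2,\dots]+[0;a+1,b_1,b_2,\dots]=1 .
\end{equation}
For a set $A$ of strings, we write
$$N_A(T)=\#\{w\in A:\tau(w)\leq T\},\qquad Z_A(s)=\sum_{w\in A}e^{-s\tau(w)} .$$

\subsection{Markov values and the dimension function}

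For $\theta=(a_i)\in(\mathbb{N}^*)^{\mathbb{Z}}$, let
$$\lambda_i(\theta)=[a_i;a_{i+1},\dots]+[0;a_{i-1},a_{i-2},\dots],\qquad m(\theta)=\sup_{i}\lambda_i(\theta).$$
Up to scaling and $GL_2(\mathbb{Z})$, the forms considered above correspond to the elements of $\Sigma_t=\{\theta:m(\theta)\leq t\}$ up to shift and reversal. We denote by $\cL_t$ the set of finite strings occurring in $\Sigma_t$.

Let $D(t)$ be the Hausdorff dimension of the set of irrational numbers with Lagrange value at most $t$. Moreira \cite{Mo} proved that $L\cap(-\infty,t)$ and $M\cap(-\infty,t)$ have dimension $\min\{1,2D(t)\}$, and that $D(t)$ is the box dimension of $\{[0;a_1,a_2,\dots]:\theta\in\Sigma_t\}$. The last statement means that
\begin{equation}\label{e.D}
D(t)=\lim_{T\to\infty}\frac1T\log N_{\cL_t}(T).
\end{equation}
Thus $D(t)$ is the abscissa of convergence of $Z_{\cL_t}$. One has $0<D(t)<1$ for $t>3$.

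\subsection{Statement of the main results}

Let $n\geq3$ be an integer. Denote by $X_n$ the plane tiled by equilateral triangles with angles $\pi/n$. It is Euclidean for $n=3$ and hyperbolic for $n\geq4$. A \emph{line} is a complete oriented geodesic of $X_n$, and it is \emph{generic} if it contains no vertex. In each triangle that it crosses, a generic line cuts off one vertex, either to its left or to its right. The lengths of the successive runs of lefts and rights form its \emph{cutting sequence}, defined up to shift.

The cutting sequences of an arbitrary line $\ell$ are the limits of those of generic lines converging to $\ell$. Each of them is specified by assigning a \emph{side}, left or right, to the vertices on $\ell$, with at most one change of side along $\ell$. Half-turns about vertices preserve the tiling, so a line containing two vertices contains infinitely many equally spaced ones.

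\begin{theorem}\label{t.lines}
Let $n\geq3$ be an integer. Then $m(\theta)\leq n$ if and only if $\theta$ is a cutting sequence of a line $\ell$ of $X_n$. For $n\geq4$, the sequence determines $\ell$ up to a symmetry of the tiling, and:
\begin{itemize}
\item[a)] if $\ell$ is generic, then $\lambda_i(\theta)<n$ for all $i$;
\item[b)] if $\ell$ contains exactly one vertex, or if the side changes, then $\lambda_i(\theta)=n$ for some $i$;
\item[c)] in the remaining case, $\theta$ is periodic and $m(\theta)=\sqrt{n^2-4/q^2}$ for an integer $q\geq1$.
\end{itemize}
\end{theorem}

The case $n=3$ is the classical description of $\Sigma_3$. Markov's geodesics are also known to minimise length in their homology classes on the modular torus \cite{MR}. This property has a counterpart at every integer. Let $S_n$ be the quotient of the upper half-plane $\mathbb{H}$ by the normal closure of $z\mapsto z+2n$ in $PSL_2(\mathbb{Z})$.

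\begin{theorem}\label{t.min}
Let $n\geq4$. Then $m(\theta)\leq n$ if and only if the geodesic of $\mathbb{H}$ from $-[0;a_{-1},a_{-2},\dots]$ to $[a_0;a_1,\dots]$ projects to a geodesic of $S_n$ that realises the distance between any two of its points.
\end{theorem}

At the point $3$, it was shown in \cite{EGMR} that $D(3+\eps)\sim\log|\log\eps|/|\log\eps|$. At the other integers, $D$ has a power singularity whose exponent is its own value.

\begin{theorem}\label{t.dim}
For each integer $n\geq4$, there is $C>1$ such that
$$C^{-1}|t-n|^{D(n)}\leq|D(t)-D(n)|\leq C|t-n|^{D(n)}$$
for all $t$ close to $n$. In particular, $D'(n)=+\infty$, and $D$ is not locally Lipschitz on Hall's ray.
\end{theorem}

We also obtain that the replication mechanism of \cite{LMMV} does not operate at these levels, and that the number of admissible strings can be counted.

\begin{corollary}\label{c.count}
Let $n\geq4$. Every string of $\cL_n$ occurs in a sequence of $\Sigma_n$ having only finitely many digits different from $1$. The number of strings of $\cL_n$ with digit sum at most $k$ is $\beta_n^{k+o(k)}$, where $\beta_n$ is the largest real root of $x^n-x^{n-1}-\dots-x+1$. For example, $\beta_4=1.722\ldots$
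\end{corollary}

\begin{remark}
For $q=1,2,3,5$, the numbers $\sqrt{16-4/q^2}$ agree up to rounding with the left endpoints $\sqrt{12}$, $3.873$, $3.944054$ and $3.97995$ of four of the intervals in \cite[Theorem 1.1]{EJM}.
\end{remark}

\subsection{Organisation of the article}

Section \ref{s.prelim} attaches to each sequence a taut path in a complex of triangles. In Section \ref{s.straight} we show that this path bends only where $\lambda_i>n$, and we prove Theorems \ref{t.lines} and \ref{t.min}. Section \ref{s.count} counts the strings of $\cL_n$ up to constant factors. Section \ref{s.safe} shows that most of them can be freely concatenated after bounded changes at their ends. Theorem \ref{t.dim} is deduced in Section \ref{s.end}.

\section{Preliminaries}\label{s.prelim}

We fix $n\geq3$ and write $X=X_n$, $S=S_n$ and $\Gamma=PSL_2(\mathbb{Z})$. The positive constants $c$, $C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$, unless a subscript says otherwise.

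\subsection{Strips}

We recall the coding of \cite{Se1}. Given $\theta$, put $z=-[0;a_{-1},a_{-2},\dots]$ and $x=[a_0;a_1,\dots]$. The geodesic of $\mathbb{H}$ from $z$ to $x$ crosses a bi-infinite chain of Farey triangles, which we call the \emph{strip} of $\theta$. The edges that it crosses are the \emph{rungs}. Each rung has a left and a right endpoint. When $z<x$, the right vertices of the strip are those in $(z,x)$.

Two consecutive rungs share an endpoint, and the sides of these common endpoints form runs of lengths $a_i$. For $v\in\mathbb{Q}\cup\{\infty\}$, set $\lambda_v=|gx-gz|$, where $g\in\Gamma$ sends $v$ to $\infty$. If $v$ is the common endpoint in the $i$-th run, then $\lambda_v=\lambda_i(\theta)$. For all other $v$ one has $\lambda_v<2$.

A finite string $w$ determines a finite strip in the same way. Mark on each Farey edge its point in the orbit $\Gamma\cdot\sqrt{-1}$. For bounded digits, the marked points of the rungs are at bounded distance from the geodesic, and those of the first and last rungs of $w$ are at distance $\tau(w)+O(1)$ from each other.

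\subsection{Taut paths}

Let $Y$ be the Farey complex, including its vertices $\mathbb{Q}\cup\{\infty\}$, with each triangle made isometric to a tile of $X$. A finite union of triangles that is connected through edges is a closed disc. It is obtained by gluing triangles along edges one at a time, so it is CAT(0) and convex in every larger such union \cite[II.11.1]{BH}. Hence $Y$ is CAT(0) and strips are convex. A geodesic of $Y$ is straight away from the vertices, and it makes an angle at least $\pi$ at each vertex that it meets.

Laying out adjacent triangles next to each other gives a map $\Phi:Y\to X$. It is equivariant for a homomorphism from $\Gamma$ onto the group $\Delta$ of orientation-preserving symmetries of the tiling. Since $\Delta$ is the $(2,3,2n)$ triangle group, the kernel is the normal closure of $z\mapsto z+2n$. So $\Delta$ acts on $S$, and the Farey triangles of $S$ correspond bijectively to the tiles of $X$. The fact that drives the proofs is that
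\begin{equation}\label{e.half}
U:z\mapsto z+n\quad\text{acts on $X$ as the half-turn about $\Phi(\infty)$.}
\end{equation}

\begin{lemma}
If $\theta$ has bounded digits, then its strip contains a complete geodesic of $Y$ that meets all the rungs in order.
\end{lemma}

\begin{proof}
Let $e_k$, $k\in\mathbb{Z}$, be the rungs. The strip is a locally finite complex with one shape of triangle, so it is a proper metric space. A geodesic from $e_{-k}$ to $e_k$ stays in the strip and meets the intermediate rungs. We conclude by the Arzel\`a--Ascoli theorem.
\end{proof}

We call such a geodesic a \emph{taut path} of $\theta$. It \emph{bends} at a vertex if its angle there exceeds $\pi$. An arc without bends is mapped by $\Phi$ to a geodesic of $X$.

\section{Straight strips}\label{s.straight}

In each of the following three lemmas, we use $\Gamma$ to place the vertex under consideration at $\infty$. Reflecting if necessary, we assume that $z<x$.

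\subsection{Lines have small Markov values}

\begin{lemma}\label{l.line}
The cutting sequence of a generic line satisfies $\lambda_v\leq n$ for all $v$. The inequality is strict if $n\geq4$.
\end{lemma}

\begin{proof}
Lift the line $\ell$ to a path $\gamma$ in $Y$. By \eqref{e.half}, $\Phi(U\gamma)$ is the image $\ell'$ of $\ell$ under a half-turn about a point outside $\ell$. Thus $\ell$ and $\ell'$ are disjoint and have a common perpendicular.

Suppose that $x-z>n$. Then $z<z+n<x<x+n$, so $\gamma$ and $U\gamma$ leave a large disc of triangles at interlaced points of its boundary. They must therefore meet, a contradiction.

If $x-z=n$, then the forward end of $\gamma$ and the backward end of $U\gamma$ cross the same rungs, so they stay at bounded distance. This is impossible for $n\geq4$, because hyperbolic lines with a common perpendicular diverge.
\end{proof}

\subsection{Ruling out bends}

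\begin{lemma}\label{l.bend}
If a taut path bends at $v$, then $\lambda_v>n$.
\end{lemma}

\begin{proof}
Parametrise the directions at $\infty$ by an angle in $\mathbb{R}$, the edge to the integer $k$ having angle $k\pi/n$. Let $r_-$ and $r_+$ be the two halves of the path, seen as rays from $\infty$, and let $\alpha_-$ and $\alpha_+$ be their directions. By assumption, $\alpha_+>\alpha_-+\pi$.

The ray $Ur_-$ has direction $\alpha_-+\pi$ and heads to $z+n$. As $Y$ is CAT(0), the rays $Ur_-$ and $r_+$ never meet again, and they diverge. The divergence excludes $z+n=x$. If $z+n>x$, the order of their directions is opposite to the order of their ends. They then have interlaced endpoints in a large disc of triangles from which a small neighbourhood of $\infty$ has been removed, so they meet. Hence $z+n<x$.
\end{proof}

\subsection{Ruling out changes of side}

Each vertex on a taut path is a left or a right vertex of the strip. We record this by a sign $\pm1$.

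\begin{lemma}\label{l.signs}
Let $v_{-r},\dots,v_r$, with $r\geq1$, be consecutive vertices on an arc without bends of a taut path, and let $s_{-r},\dots,s_r$ be their signs. If $s_{-j}=-s_j$ for $0<j<r$ and $s_{-r}=s_r=-s_0$, then $\lambda_{v_0}>n$.
\end{lemma}

\begin{proof}
Put $v_0=\infty$, which is then a left vertex. The rays $Ur_-$ and $r_+$ now start in the same direction. A path arriving at a vertex of $Y$ has two continuations without a bend, one for each side on which it can leave that vertex. Reversing a path exchanges left and right. So the condition $s_{-j}=-s_j$ says that the two rays make the same choice at their $j$-th vertex. By induction they coincide up to their $r$-th vertex, that is, $v_{-r}+n=v_r$. Both $v_{-r}$ and $v_r$ are right vertices, so they lie in $(z,x)$. Thus $x-z>n$.
\end{proof}

\begin{corollary}\label{c.signs}
On an arc of a taut path all of whose vertices satisfy $\lambda_v\leq n$, the sign changes at most twice. If the arc is the whole path, it changes at most once.
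\end{corollary}

\begin{proof}
The arc has no bends, by Lemma \ref{l.bend}. If the claim fails, there is a run of $r$ equal signs, bounded on both sides by opposite signs, that is adjacent to a run of length at least $r$. Let $v_0$ be the vertex of the first run that is next to the second run. Lemma \ref{l.signs} gives $\lambda_{v_0}>n$.
\end{proof}

\subsection{Proof of Theorem \ref{t.lines}}

Since $\Sigma_n$ is closed, Lemma \ref{l.line} shows that it contains all cutting sequences, and it also gives a).

Conversely, let $\theta\in\Sigma_n$ and let $\gamma$ be a taut path. By Lemma \ref{l.bend}, $\ell=\Phi(\gamma)$ is a line. The image of the strip consists of the tiles that $\ell$ crosses after it is pushed slightly off its vertices according to their signs. By Corollary \ref{c.signs}, the sign changes at most once. So $\theta$ is a cutting sequence of $\ell$. Two lines meeting all the rungs of one strip stay at bounded distance, and hence they coincide if $n\geq4$.

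In case b), take for $v_0$ the only vertex on the line, or a vertex next to the change of side. As in Lemma \ref{l.signs}, the rays $Ur_-$ and $r_+$ coincide forever. Thus $x=z+n$.

In case c), the vertices $v_j$, $j\in\mathbb{Z}$, of $\gamma$ lie in order in one of the two arcs of $\mathbb{R}\cup\{\infty\}$ bounded by $z$ and $x$. So they are represented by primitive vectors $\mathbf{v}_j\in\mathbb{Z}^2$ lying in order in a convex cone. When $v_j$ is sent to $\infty$, its two neighbours differ by $n$. Therefore $q=|\det(\mathbf{v}_j,\mathbf{v}_{j+1})|$ does not depend on $j$, and $|\det(\mathbf{v}_{j-1},\mathbf{v}_{j+1})|=nq^2$. It follows that
$$\mathbf{v}_{j-1}+\mathbf{v}_{j+1}=nq\,\mathbf{v}_j .$$
Normalise $\mathbf{v}_0=(1,0)$ and $\mathbf{v}_1=(p,q)$, and let $\mu>1$ satisfy $\mu+\mu^{-1}=nq$. Solving the recurrence gives $x=(p-\mu^{-1})/q$ and $z=(p-\mu)/q$. The form
$$f(\xi,\eta)=q^2(\xi-x\eta)(\xi-z\eta)$$
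has integer coefficients and discriminant $n^2q^4-4q^2$. In particular, $\theta$ is periodic. For every primitive vector $\mathbf{v}$,
$$|f(\mathbf{v})|=\frac{\sqrt{n^2q^4-4q^2}}{\lambda_v}\geq\sqrt{q^4-\frac{4q^2}{n^2}}>q^2-1 .$$
So the minimum of $|f|$ is $f(1,0)=q^2$, and $m(\theta)=\sqrt{n^2-4/q^2}$. \qed

\subsection{Proof of Theorem \ref{t.min}}

If $a,b\in\mathbb{H}$ and $\operatorname{Re}(b-a)>n$, then $b-2n$ is closer to $a$ than $b$ is, and it has the same image in $S$. Hence every lift of a minimising geodesic of $S$ has horizontal extent at most $n$. As $\Gamma$ acts on $S$ by isometries, this applies to all its $\Gamma$-translates. So a complete minimising geodesic has $\lambda_v\leq n$ for all $v$.

The same remark shows that minimising segments between marked points stay in the complement $S_0$ of the images of the $\Gamma$-translates of $\{\operatorname{Im}>n+1\}$. With its path metric, $S_0$ is a proper geodesic space on which $\Delta$ acts properly and cocompactly. The correspondence between triangles is therefore a quasi-isometry from $S_0$ to $X$.

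Let $\theta$ be the cutting sequence of a generic line $\ell$. Join the marked points of its rungs $e_{-k}$ and $e_k$ by a minimising segment of $S$. By the stability of quasi-geodesics \cite[III.H.1.7]{BH}, these segments stay uniformly close to the corresponding segments of $\ell$. A subsequence converges to a complete minimising geodesic at bounded distance from $\ell$. Its sequence lies in $\Sigma_n$, by the first paragraph. So its strip carries a line, which is at bounded distance from $\ell$ and hence equals $\ell$. As $\ell$ is generic, this strip is that of $\theta$. Thus the geodesic of $\theta$ is minimising.

Being minimising is a closed condition, so Theorem \ref{t.lines} extends this to all $\theta\in\Sigma_n$. \qed

\section{Counting strings}\label{s.count}

From now on $n\geq4$ and $\delta=D(n)$. Let $\cP$ be the set of strings that occur in some $\theta\in\Sigma_{n+1}$ at positions $i$ which all satisfy $\lambda_i(\theta)\leq n$. Clearly $\cL_n\subset\cP$. The main result of this section is:

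\begin{proposition}\label{p.count}
For $T\geq0$, one has $N_{\cL_n}(T)\asymp N_{\cP}(T)\asymp e^{\delta T}$.
\end{proposition}

We use a theorem of Coornaert \cite[Th\'eor\`eme 7.2]{Cr}: if a non-elementary group acts properly and cocompactly by isometries on a proper geodesic Gromov hyperbolic space, then there is $h>0$ such that the number of points of an orbit within distance $T$ of one of them is comparable to $e^{hT}$. Let $h$ be this exponent for $\Delta$ acting on $S_0$.

For vertices $v,v'$ of $X$, let $d(v,v')$ be the least distance in $S$ between the marked points of an edge at $v$ and of an edge at $v'$. Then
\begin{equation}\label{e.pairs}
\text{there are $O(e^{hT})$ pairs $(v,v')$ modulo $\Delta$ with $d(v,v')\leq T$.}
\end{equation}

\subsection{Strips and pairs of vertices}

As for polygonal billiards \cite{CHT}, strings are counted by means of segments between vertices. We regard finite strips as laid out in $X$.

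\begin{lemma}\label{l.tangent}
The strip of a nonempty $w\in\cL_n$ is determined, up to $O(1)$ possibilities, by two of its vertices $v,v'$ and two integers $j_1,j_2\geq0$ such that
$$\tau(w)\geq d(v,v')+c(j_1+j_2)-C .$$
\end{lemma}

\begin{proof}
By Theorem \ref{t.lines}, a generic line crosses the strip. So the convex hulls of its left vertices and of its right vertices are disjoint. Working in the Klein model, take an inner common tangent of these hulls. Let $v$ be a left vertex and $v'$ a right vertex on this tangent, as close to each other as possible.

A small rotation of the tangent about the midpoint of $[v,v']$, in the appropriate sense, gives a line that strictly separates the hulls. This line crosses every rung. Choose a rung at $v$ and a rung at $v'$, and let $j_1$ and $j_2$ be the numbers of rungs before and after the part of the strip between them. These data determine the strip. The three parts have lengths in $\mathbb{H}$ at least $cj_1-C$, $d(v,v')$ and $cj_2-C$.
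\end{proof}

A bounded neighbourhood of a segment of length $j\geq1$ contains $O(j)$ vertices. Hence:

\begin{corollary}\label{c.poly}
Given two points of $X$ at distance at most $j$, where $j\geq1$, only $O(j^4)$ strips of strings of $\cL_n$ start within a bounded distance of the first point and end within a bounded distance of the second.
\end{corollary}

\subsection{Proof of Proposition \ref{p.count}}

By Lemma \ref{l.tangent} and \eqref{e.pairs},
$$N_{\cL_n}(T)\lesssim\sum_{j_1,j_2\geq0}e^{h(T-cj_1-cj_2)}\lesssim e^{hT}.$$
For the reverse bound, fix a tile and the marked point $o\in S$ of one of its edges. Given $g\in\Delta$, take a generic line through this tile and its image under $g$. The part of the cutting sequence between them is a string $w\in\cL_n$, and $w$ determines $g$ up to $O(1)$ possibilities. By Theorem \ref{t.min}, $\tau(w)$ is the distance from $o$ to $go$ in $S$, up to $O(1)$. So $N_{\cL_n}(T)\gtrsim e^{hT}$, and $h=\delta$ by \eqref{e.D}.

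Now let $w\in\cP$ with $\tau(w)\leq T$. After deleting the first and last digits, we may assume that all the vertices of its strip have $\lambda_v\leq n$ in the ambient sequence. By Lemma \ref{l.bend} and Corollary \ref{c.signs}, a taut path crosses this strip along a segment of $X$, with at most two changes of sign.

If there is at most one change, a nearby generic line crosses the strip. So $w$ belongs to $\cL_n$ once one more digit is deleted at each end. There are $O(e^{\delta T})$ such strings.

If there are two changes, the segment contains at least three vertices. Two of them satisfy $d(v,v')\leq T/2+C$. The strip is determined, up to $O(1)$ possibilities, by this pair, the positions of its two ends and the positions of the two changes. By \eqref{e.pairs}, this gives $O((1+T)^4e^{\delta T/2})$ strings. \qed

\subsection{Proof of Corollary \ref{c.count}}\label{ss.ones}

Let $\ell_1$ be a line whose cutting sequence is the constant sequence $\overline{1}$. It is generic, because each vertex of its strip lies in only three triangles and $3\pi/n<\pi$. By periodicity, $\ell_1$ keeps a positive distance from the vertices. So every ray asymptotic to a translate of $\ell_1$ has eventually only digits $1$.

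The endpoints of the translates of $\ell_1$ are dense in the circle at infinity of $X$, and the lines that cross the interiors of the rungs of a given finite strip form an open set. This proves the first assertion.

The edges of the tiling form complete geodesics, and a generic line crosses each of them at most once. So the strips of $\cL_n$ are minimal galleries for the group generated by the reflections in the sides of a tile. Any two tiles are joined by a generic line. By Corollary \ref{c.poly}, the growth rate in question is therefore that of this Coxeter group. By \cite[\S5.12]{Hu}, its growth series is
$$\frac{(1+x)(1+x+\dots+x^{n-1})}{1-x-\dots-x^{n-1}+x^n}.$$
The radius of convergence is the smallest positive root of the denominator, namely $1/\beta_n$. \qed

\section{Safe strings}\label{s.safe}

In the rest of the article all digits are at most $n$.

\subsection{Windows}

To each position $i$ of a sequence we attach a string, its \emph{window}, that decides the sign of $\lambda_i-n$.
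\begin{itemize}
\item If $a_i\neq n-1$, the window is the single digit $a_i$.
\item If $a_i=n-1$ and its neighbours are both equal to $1$ or both different from $1$, the window is $a_{i-1}a_ia_{i+1}$.
\item If $a_i=n-1$, $a_{i+1}=1$ and $a_{i-1}\geq2$, then \eqref{e.one} gives
$$\lambda_i-n=[0;a_{i-1},a_{i-2},\dots]-[0;a_{i+2}+1,a_{i+3},\dots].$$
If these two expansions first differ at their $r$-th digit, the window is $a_{i-r}\dots a_{i+r+1}$. If they never differ, the window is infinite.
\end{itemize}
The remaining case is the transpose of the last one. A finite window $W$ is \emph{low} if $\lambda_i<n$ and \emph{high} if $\lambda_i>n$. In both cases,
\begin{equation}\label{e.window}
|\lambda_i-n|\asymp1/q(W).
\end{equation}

A \emph{mirror} is a string $u^T\kappa u$, where $\kappa$ is one of the strings $(a+1,n-1,1,a)$ or their transposes. A window with more than four digits is a mirror with one more digit at each end. The window of the central digit $n-1$ of a mirror contains that mirror.

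\begin{definition}
A string is \emph{safe} if the window of each of its positions is contained in the string and is low. We denote by $\cS$ the set of safe strings, including the empty one. We denote by $\cS_\eps$ the set of safe strings all of whose windows satisfy $q(W)\leq1/\eps$.
\end{definition}

Both sets are closed under concatenation and transposition. Padding with the digit $1$, we see that
\begin{equation}\label{e.safe}
\cS\subset\cL_n\qquad\text{and}\qquad\cS_\eps\subset\cL_{n-c\eps}.
\end{equation}

\subsection{Most strings are almost safe}

A \emph{$k$-modification} of a string is obtained by deleting at most $k$ digits, and then adding at most $k$ digits, at each end.

\begin{proposition}\label{p.safe}
For each $\eta>0$ there is $k$ such that, for every $T$, at most $\eta e^{\delta T}$ strings $w\in\cL_n$ with $\tau(w)\leq T$ have no safe $k$-modification.
\end{proposition}

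For each $w\in\cL_n$, fix a segment $[a,b]$ of a generic line that crosses its strip from the first rung to the last one. For $p\in[a,b]$, let $j(p)$ be the distance from $p$ to $\{a,b\}$. We say that $w$ is \emph{$J$-wild} if some point $p$ with $j(p)\geq J$ lies within $e^{-j(p)/2}$ of a vertex.

\begin{lemma}\label{l.wild}
The number of $J$-wild strings with $\tau(w)\leq T$ is $O(e^{-cJ}e^{\delta T})$.
\end{lemma}

\begin{proof}
Let $p$ be such a point, $v$ the vertex, and $j=\lfloor j(p)\rfloor$. By symmetry, we may suppose that $p$ is closer to $a$ than to $b$. Let $p_-$ and $p_+$ be the points at distance $j/2$ before and after $p$. The half-turns about $p$ and $v$ differ by a translation of length at most $2e^{-j/2}$ along a line through $p$. So the half-turn about $v$ sends $p_-$ to within $O(1)$ of $p_+$.

Cut $w=w_1w_2w_3$ near $p$ and near $p_+$. Then $\tau(w_1)\leq Cj$ and $\tau(w_2)\geq cj-C$. Given $j$ and the strip of $w_1$, there are $O(1)$ choices for $v$, and $p_-$ is known up to a bounded error. Hence $p_+$ is also known up to a bounded error. By Corollary \ref{c.poly}, there are $O(j^4)$ choices for $w_2$. Applying Proposition \ref{p.count} to $w_3$ and then to $w_1$, we bound the number of wild strings by a constant times
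$$\sum_{j\geq J-1}j^4\sum_{\substack{w_1\in\cL_n\\ \tau(w_1)\leq Cj}}e^{\delta(T-\tau(w_1)-cj)}\lesssim e^{\delta T}\sum_{j\geq J-1}j^5e^{-c\delta j}.$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{l.close}
If $J$ is large and $w$ is not $J$-wild, then $w$ has an $O_J(1)$-modification $w'$ such that $\overline{1}\,w'\,\overline{1}\in\Sigma_n$.
\end{lemma}

\begin{proof}
We use the line $\ell_1$ of Subsection \ref{ss.ones}. By cocompactness, some translate of $\ell_1$ passes within $O(1)$ of $b$ and has an endpoint $\xi_+$ that is seen from $b$ within an angle $1/10$ of the forward direction of $[a,b]$. Choose $\xi_-$ in the same way at $a$, for the backward direction.

The line $\ell'$ from $\xi_-$ to $\xi_+$ passes within distance $1$ of $a$ and of $b$. It approaches the two translates of $\ell_1$ exponentially fast. So its cutting sequences have only digits $1$ outside a bounded neighbourhood of $[a,b]$.

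Moreover, $\ell'$ passes within $Ce^{-j(p)}$ of each $p\in[a,b]$. When $j(p)\geq J$, this is less than $e^{-j(p)/2}$. On that range we can therefore move $[a,b]$ onto $\ell'$ without touching a vertex. Hence the cutting sequences of $\ell'$ contain $w$, except for $O_J(1)$ digits at each end. They belong to $\Sigma_n$ by Theorem \ref{t.lines}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.safe}]
We may take $T$ as large as we wish, because a string of bounded length can be deleted entirely. Fix a large $J$ for which there are at most $\eta e^{\delta T}/2$ wild strings. To each of the other strings, attach the string $w'$ of Lemma \ref{l.close}, chosen to begin and end with $11$. The map $w\mapsto w'$ is $O_J(1)$-to-one, and $\tau(w')\leq T+O_J(1)$.

Let $1_l$ be the string of $l$ digits $1$. All finite windows of $\overline{1}\,w'\,\overline{1}$ are low. So $1_lw'1_l$ is safe, unless a mirror centred in $w'$ reaches the end of $1_lw'1_l$ that is nearest to its centre. In that case $w'$ or its transpose has one of the forms
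$$u^T\kappa\,u\,1_l\,w''\qquad\text{or}\qquad u^T\kappa\,u\,1_{l'}\quad(l'<l).$$
By Proposition \ref{p.count}, the number of these strings is at most a constant, depending on $J$, times
$$Z_{\cL_n}(2\delta)\,e^{-\delta\tau(1_l)}e^{\delta T}+l\,e^{\delta T/2}.$$
Since $Z_{\cL_n}(2\delta)<\infty$, we conclude by taking first $l$ and then $T$ large.
\end{proof}

Taking $\eta$ small in Proposition \ref{p.safe}, we get $N_{\cS}(T)\asymp e^{\delta T}$. Consequently, there is a constant $B$ such that, for large $T$,
\begin{equation}\label{e.shell}
\#\{w\in\cS:T<\tau(w)\leq T+B\}\asymp e^{\delta T}.
\end{equation}
It also follows that
\begin{equation}\label{e.pole}
Z_{\cS}(s)\asymp Z_{\cP}(s)\asymp\frac1{s-\delta}\qquad\text{for }\delta<s\leq1 .
\end{equation}

\section{End of the proof of Theorem \ref{t.dim}}\label{s.end}

We prove four inequalities for small $\eps>0$. In each of them it is harmless to multiply $\eps$ by a constant.

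\subsection{Upper bound on the right of $n$}

Let $\theta\in\Sigma_{n+\eps}$ and $R=\log(1/\eps)-C$, with $C$ large. By \eqref{e.window}, each position with $\lambda_i>n$ is the centre of a mirror $u^T\kappa u$ with $\tau(u)\geq R$. Take $u$ as short as possible. It is then determined by $\kappa$ and the digits that precede $\kappa$.

We parse a string of $\theta$ from left to right. First remove a prefix of fixed length, depending on $\eps$, that is longer than these mirrors. Then read up to the next position with $\lambda_i>n$, excluding that position. The string just read belongs to $\cP$. It is followed by the rest of $\kappa$ and by $u$. For this block there are $O(1)$ possibilities, given what has already been read. Start again after $u$. The last block may be incomplete. By \eqref{e.euler},
$$Z_{\cL_{n+\eps}}(s)\leq C_\eps\sum_{k\geq0}Z_{\cP}(s)^{k+1}\bigl(Ce^{-sR}\bigr)^k .$$
For $s>\delta$ we have $e^{-sR}\lesssim\eps^\delta$. By \eqref{e.pole}, the series converges once $s-\delta\geq C\eps^\delta$. Hence
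$$D(n+\eps)-\delta\lesssim\eps^\delta .$$

\subsection{Lower bound on the right of $n$}

Let $u$ be a safe string with $\log(1/\eps)<\tau(u)\leq\log(1/\eps)+B$. Consider the two strings
$$h=b\;u^T\,(2,n-1,1,1)\,u\;b',\qquad\{b,b'\}=\{1,2\}.$$
The window of the central digit $n-1$ is $h$ itself. It is high for one order of $b,b'$ and low for the other. All other windows are low and lie inside $h$; here we use that $2\leq n-2$. Let $\cH^+$ and $\cH^-$ be the sets of high and low strings obtained in this way. Their elements satisfy $1/\eps<q(h)\lesssim1/\eps$, and \eqref{e.shell} gives
\begin{equation}\label{e.H}
Z_{\cH^\pm}(s)\gtrsim\eps^{2s-\delta}\qquad\text{for }\delta\leq s\leq1 .
\end{equation}

\begin{lemma}\label{l.free}
Suppose that the strings $g_1h_1\dots g_kh_k$, with $k\geq1$, $g_i\in A$ and $h_i\in A'$, are pairwise distinct and belong to $\cL_t$. Then $Z_A(s)Z_{A'}(s)\leq16$ for $D(t)<s\leq1$.
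\end{lemma}

\begin{proof}
By \eqref{e.euler}, $\sum_k(Z_A(s)Z_{A'}(s)/16)^k\leq Z_{\cL_t}(s)<\infty$.
\end{proof}

Take $A=\cS$ and $A'=\cH^+$. The concatenations lie in $\cL_{n+C\eps}$ by \eqref{e.window}. They are distinct because the factors $h_i$ are exactly their high windows. Put $\sigma=D(n+C\eps)-\delta$ and let $s$ decrease to $\delta+\sigma$. Lemma \ref{l.free}, \eqref{e.pole} and \eqref{e.H} give $\sigma\gtrsim\eps^{\delta+2\sigma}$. Since $\sigma\lesssim\eps^\delta$, the factor $\eps^{2\sigma}$ tends to $1$. Hence
$$D(n+C\eps)-\delta\gtrsim\eps^\delta .$$

\subsection{Upper bound on the left of $n$}

A string of $\cS\setminus\cS_\eps$ contains a mirror $u^T\kappa u$ with $\tau(u)=\log(1/\eps)+O(1)$. There are $O(\eps^{-\delta})$ such mirrors. If the whole string has $\tau\leq T+B$, Proposition \ref{p.count} leaves $O((1+T)\eps^{2\delta}e^{\delta T})$ choices for the two parts around the mirror. Thus
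$$N_{\cS\setminus\cS_\eps}(T+B)\lesssim(1+T)\,\eps^\delta e^{\delta T}.$$
Take $T=c_0\eps^{-\delta}$ with $c_0$ small. By \eqref{e.shell}, the set $A$ of strings of $\cS_\eps$ with $T<\tau\leq T+B$ has at least $ce^{\delta T}$ elements.

A given string has only $O(1)$ prefixes with $T<\tau\leq T+B$. So the concatenations of $k$ elements of $A$ give at least $(c'e^{\delta T})^k$ distinct strings, for a constant $c'>0$. They satisfy $\tau\leq k(T+B+\log4)$, and they belong to $\cL_{n-c\eps}$ by \eqref{e.safe}. Hence
$$\delta-D(n-c\eps)\lesssim1/T\lesssim\eps^\delta .$$

\subsection{Lower bound on the left of $n$}

Apply Lemma \ref{l.free} with $A=\cS_\eps$, $A'=\cH^-$ and $t=n$. The concatenations are distinct because the factors $h_i$ are exactly their windows with $q(W)>1/\eps$. Indeed, the other windows inside $h_i$ have $q(W)\lesssim\eps^{-1/2}$. Letting $s$ decrease to $\delta$, we obtain
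\begin{equation}\label{e.int}
\int_0^\infty N_{\cS_\eps}(T)e^{-\delta T}\,dT=\frac1\delta Z_{\cS_\eps}(\delta)\lesssim\eps^{-\delta}.
\end{equation}

Write $N=N_{\cL_{n-\eps}}$. Cutting a string after its longest prefix with $\tau\leq T$ and removing the next digit, we see that $N(T+T')\leq(n+1)N(T)N(T')$. By \eqref{e.D},
\begin{equation}\label{e.sub}
e^{D(n-\eps)T}\leq(n+1)N(T)\qquad\text{for all }T>0 .
\end{equation}

Fix $\eta=1/(4n+4)$ and let $k$ be given by Proposition \ref{p.safe}. By \eqref{e.window}, every mirror in a string $w\in\cL_{n-\eps}$ has $q\lesssim1/\eps$. A long mirror in a $k$-modification of $w$ lies inside $w$ once $k$ digits are removed from each of its ends. So a safe $k$-modification of $w$ belongs to $\cS_{c\eps}$. Therefore
$$N(T)\leq\eta e^{\delta T}+C\,N_{\cS_{c\eps}}(T+C).$$
By \eqref{e.int}, applied with $c\eps$ in place of $\eps$, there is $T$ with $1\leq T\lesssim\eps^{-\delta}$ for which the last term is at most $\eta e^{\delta T}$. For this $T$, \eqref{e.sub} gives $e^{D(n-\eps)T}\leq e^{\delta T}/2$. Hence
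$$\delta-D(n-\eps)\geq\frac{\log2}{T}\gtrsim\eps^\delta .$$

This proves the two-sided estimate of Theorem \ref{t.dim}. The last assertions follow because $D$ is non-decreasing and $\delta<1$. \qed

\end{document}
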